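\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}
\newtheorem{notation}[theorem]{\bf{Notation}}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ret}{\operatorname{Ret}}
\newcommand{\mpl}{\operatorname{mpl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Solutions of YBE, graphs and multipermutation level]{Square-free solutions of the Yang-Baxter equation, graphs and sharp bounds for the multipermutation level}
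\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gateva-Ivanova and Majid described square-free solutions of the Yang-Baxter equation of multipermutation level 2 through their graphs, their permutation groups and strong twisted unions. We obtain sharp results of each kind at all levels. The level is bounded in terms of the components of the graph, and the least order of a solution of level $m\geq4$ is exactly $2m-2$. This answers a question of Gateva-Ivanova and Cameron, for which the known upper bounds were exponential. With abelian permutation group the least order is $(m-1)2^{2^{m-2}-1}+2$. A strong twisted union of three trivial solutions has level at most 4, while a union of four can have any level or be irretractable. At every level $m\geq4$ there are solutions which are not strong twisted unions at all.
\end{abstract}
\maketitle

\section{Introduction}

The braid or Yang-Baxter equation (YBE) makes sense for a map $r:X\times X\to X\times X$ on a set, and Drinfeld \cite{Dri} proposed to study it in this form. A finite involutive solution can then be regarded as a family of permutations of $X$. A basic measure of its complexity is the multipermutation level of \cite{ESS}, the number of times one must identify points with equal permutations before a single point is left. In this paper we compare the level with the graph, the permutation group and the decompositions of a solution. We first fix terminology, following \cite{GM,GC}.

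\begin{definition}
Let $X$ be a nonempty finite set and write $r(x,y)=({}^xy,x^y)$, $\Lcal_x(y)={}^xy$. We call $(X,r)$ a \emph{square-free solution}, or simply a \emph{solution}, if $r^2=\id$, the maps $y\mapsto{}^xy$ and $y\mapsto y^x$ are bijective, $r(x,x)=(x,x)$ for all $x$, and $r^{12}r^{23}r^{12}=r^{23}r^{12}r^{23}$. The solution is \emph{trivial} if every $\Lcal_x$ is the identity.
\end{definition}

We usually write $X$ for $(X,r)$. All our constructions use the following description.

\begin{fact}\label{cslfact} \cite{Ru1}, \cite[Section 2]{GC}.
Every solution has the form $r(x,y)=(\Lcal_x(y),\Lcal_y^{-1}(x))$. A family of permutations $\Lcal_x\in\Sym(X)$, $x\in X$, defines a solution by this formula \emph{iff} $\Lcal_x(x)=x$ and
\[
\mathbf{csl}:\qquad \Lcal_{{}^xy}\,\Lcal_x=\Lcal_{{}^yx}\,\Lcal_y\qquad\text{for all } x,y\in X.
\]
\end{fact}

\begin{definition} \cite{GM}
The \emph{permutation group} $\Gcal=\Gcal(X,r)$ is the subgroup of $\Sym(X)$ generated by the $\Lcal_x$. The \emph{graph} $\Gamma(X,r)$ has vertex set $X$ and an arrow $y\to{}^xy$ labeled $x$ for each $x,y\in X$. The vertex sets of its connected components are the $\Gcal$-orbits, and we call them the \emph{components} of $X$. A union of components is an \emph{invariant subset}; if nonempty, it is a solution under the restriction of $r$.
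\end{definition}

\begin{definition} \cite{ESS}
Let $[x]$ be the class of $x$ for the relation $\Lcal_x=\Lcal_y$. The classes, with ${}^{[x]}[y]=[{}^xy]$, form a solution $\Ret X$, the \emph{retraction} of $X$. If $\Ret^mX$ is a single point for some $m$, then $X$ is a \emph{multipermutation solution}, and the least such $m$ is its \emph{level} $\mpl X$. If $|X|>1$ and the $\Lcal_x$ are pairwise distinct, $X$ is \emph{irretractable}.
\end{definition}

\begin{definition}\label{studef} \cite{GM}, \cite[Definition 3.5]{GC}.
Let $X$ be partitioned into nonempty invariant subsets $Y_1,\dots,Y_h$, $h\geq2$. Then $X$ is their \emph{strong twisted union}, written $X=Y_1\natural\cdots\natural Y_h$, if
\[
\mathbf{stu}:\qquad \Lcal_{{}^xy}(x')=\Lcal_y(x')\qquad\text{for all } x,x'\in Y_i,\ y\in Y_j,\ i\neq j.
\]
\end{definition}

Our starting point is the main theorem of Gateva-Ivanova and Majid \cite[Theorem 5.24]{GM}. It describes level 2 by the inclusion $\Gcal\subseteq\Aut(X,r)$, by the shape of the components of $\Gamma(X,r)$, and by a splitting into trivial solutions in which $\natural$ may be bracketed in any way. It also lists commutativity of $\Gcal$, which is necessary but, as noted in \cite{GM2}, not sufficient. Level 2 is by now well understood, see \cite{GC,JPZ}. At higher levels the theorem leaves four questions.

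The first is how far the components restrict the level. Gateva-Ivanova and Cameron \cite[Open Questions 6.13]{GC} asked how the least order $n_m$ of a solution of level $m$ depends on $m$, and proved $n_m\leq2^{m-1}+1$, with equality for $m\leq3$. Vendramin \cite{Ve} found $n_4\leq6$. Lebed and Vendramin \cite{LV} computed $n_4=6$, $n_5=8$ and proved $n_{m+1}\leq2n_m$. The best estimate known to us is $n_m\leq10\cdot2^{m-6}+1$ for $m\geq6$, due to Castelli, Catino and Pinto \cite{CCP}.

The second is what commutativity of $\Gcal$ does imply. In this case $X$ is a multipermutation solution \cite{CJO1}, its level is at most the number of components \cite{GC}, and every level occurs \cite{CJO2}.

The third is what can be said of a strong twisted union of trivial solutions without the assumption on brackets. The case of two pieces is essentially known; see \cite{GM} and the It\^o theorem for braces in \cite{JKVV}. Strong twisted unions of solutions of level 2 can be irretractable \cite{Ve,BCJO}.

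The fourth is whether the splitting persists. A solution of level 3 is a strong twisted union of its components \cite[Proposition 5.27]{GM}, though it need not be one of two pieces \cite[Theorem 3.1]{CJO1}. In \cite[Remark 4.13]{GM} it is conjectured that a splitting into pieces of smaller level exists at every level.

We answer all four questions. Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity.

\begin{theorem}\label{main}
The following hold for finite square-free solutions.
\begin{enumerate}
\item A multipermutation solution $X$ with components $X_1,\dots,X_s$ satisfies
\[
\mpl X\ \leq\ 1+\sum_{i=1}^s\Omega(|X_i|)\ \leq\ 1+\frac{|X|}{2}.
\]
For every $m\geq4$ both inequalities are equalities for some solution of level $m$. Thus $n_m=2m-2$ for all $m\geq4$.
\item For $m\geq2$, the least order of a solution of level $m$ with abelian permutation group is $(m-1)2^{2^{m-2}-1}+2$.
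\item A strong twisted union of two, respectively three, trivial solutions has level at most $2$, respectively $4$, and these levels are attained. A strong twisted union of four trivial solutions can have any level $m\geq5$, and can be irretractable.
\item For every $m\geq4$ there is a solution of level $m$ which is not a strong twisted union of any family of proper invariant subsets.
\end{enumerate}
\end{theorem}

Part (1) is proved in Sections 2 and 3, part (2) in Section 4, and parts (3) and (4) in Section 5.

\section{Multipermutation solutions and their graphs}

In this section we express the level by two series of subgroups of $\Gcal$ and deduce the inequalities of Theorem \ref{main}(1).

\begin{notation}
Let $[x]_j$ be the image of $x$ in $\Ret^jX$. The group $\Gcal$ acts on $\Ret^jX$ by $g[x]_j=[gx]_j$, and $\Lcal_x$ acts as $\Lcal_{[x]_j}$. We denote the kernel of this action by $K_j$. Thus $\{\id\}=K_0\subseteq K_1\subseteq\cdots$, and by the definition of retraction
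\begin{equation}\label{kernel}
[x]_{j+1}=[y]_{j+1}\iff \Lcal_x\Lcal_y^{-1}\in K_j.
\end{equation}
\end{notation}

\begin{definition}
For $g\in\Gcal$, $x\in X$ and a subgroup $H\subseteq\Gcal$ put
\[
\partial(g,x)=\Lcal_{gx}\Lcal_x^{-1},\qquad D(H)=\langle\,\partial(g,x)\mid g\in H,\ x\in X\,\rangle.
\]
We set $H_1=\Gcal$ and $H_{k+1}=D(H_k)$.
\end{definition}

This series is a permutation group form of Rump's right series of a brace \cite{Ru2}, and part (2) of the next lemma is a form of the criterion for the level given in \cite{GC}. We include the short proof.

\begin{lemma}\label{series}
Let $X$ be a solution.
\begin{enumerate}
\item If $S$ generates $H$, then the $\partial(g,x)$ with $g\in S$, $x\in X$ generate $D(H)$.
\item For $m\geq1$, $X$ is a multipermutation solution of level at most $m$ \emph{iff} $H_m=\{\id\}$.
\item A surjective homomorphism of solutions $\pi:X\to Y$ induces a surjective homomorphism $\pi_*:\Gcal(X)\to\Gcal(Y)$ with $\pi(gx)=\pi_*(g)\pi(x)$. It maps $H_k(X)$ onto $H_k(Y)$, and $\pi$ maps each component onto a component.
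\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gcal$ is finite, every element of $H$ is a product of elements of $S$. So (1) follows from
\begin{equation}\label{cocycle}
\partial(gh,x)=\partial(g,hx)\,\partial(h,x).
\end{equation}
By \eqref{kernel}, $g\in K_{j+1}$ \emph{iff} $\partial(g,x)\in K_j$ for all $x$. Hence $H_k\subseteq K_{j+1}$ \emph{iff} $H_{k+1}\subseteq K_j$, and so $H_m=\{\id\}$ \emph{iff} $\Gcal=K_{m-1}$. The latter says that $\Ret^{m-1}X$ is trivial. This is equivalent to $|\Ret^mX|=1$, because the permutations of a square-free solution can all be equal only if they are the identity. This proves (2). For (3), the equality $\pi\Lcal_x=\Lcal_{\pi(x)}\pi$ shows that $\Lcal_x\mapsto\Lcal_{\pi(x)}$ extends to the required $\pi_*$, and $\pi_*\partial(g,x)=\partial(\pi_*g,\pi x)$.
\end{proof}

\begin{theorem}\label{bound}
Let $X$ be a multipermutation solution of level $m$ with components $X_1,\dots,X_s$. Then
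\[
m-1\ \leq\ \sum_{i=1}^s\Omega(|X_i|)\ \leq\ \frac{|X|}{2}.
\]
If $|X|=2m-2$, then every component has order $2$ or $4$.
\end{theorem}

\begin{proof}
Let $c_{ij}$ be the order of the image of $X_i$ in $\Ret^jX$. These images are $\Gcal$-orbits and the map $\Ret^jX\to\Ret^{j+1}X$ is equivariant, so $c_{i,j+1}$ divides $c_{ij}$. We claim that for each $j$ with $0\leq j\leq m-2$ there is an $i$ with $c_{i,j+1}<c_{ij}$.

Assume the contrary for some such $j$. Then $\Ret^jX\to\Ret^{j+1}X$ is injective on each orbit. If $g\in K_{j+1}$, the points $g[x]_j$ and $[x]_j$ lie in one orbit and have the same image, so they coincide. Thus $K_{j+1}=K_j$, and \eqref{kernel} gives $|\Ret^{j+2}X|=|\Ret^{j+1}X|$. This is impossible, since $j+1<m$.

It follows that the nonnegative integer $\sum_i\Omega(c_{ij})$ decreases strictly at each of these $m-1$ steps, which gives the first inequality. For the rest, $2\Omega(n)\leq2^{\Omega(n)}\leq n$ for all $n\geq1$, and $2\Omega(n)=n$ only for $n=2,4$.
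\end{proof}

\begin{remark}
The proof does not use $r(x,x)=(x,x)$. The theorem therefore holds for every finite nondegenerate involutive multipermutation solution of the YBE, with the $\Gcal$-orbits as components.
\end{remark}

\section{Solutions of minimal order}

To attain the bound of Theorem \ref{bound} we need components of order 4 which collapse one after another, each in two steps. We obtain them by modifying the irretractable solutions $X(A,B,I)$ of Bachiller, Ced\'o, Jespers and Okni\'nski \cite[Section 3]{BCJO}, with $A=B=\mathbb{Z}/2$. In their family every block acts on every other block. We let the blocks act along an arbitrary directed graph and add constant terms. We also introduce a doubled version, which is needed in Section 5.

\begin{definition}\label{construction}
Let $I$ be a nonempty finite set and let $p=(p_{ij})$, $q=(q_{ij})$ be $I\times I$ matrices over $\F_2$ with zero diagonal. Take either
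\[
\text{\emph{type 1}: } E=\{0\},\ \ s_{00}=1,\qquad\text{or}\qquad
\text{\emph{type 2}: } E=\F_2,\ \ s_{ef}=e+f.
\]
On the set $X(p,q)=I\times E\times\F_2\times\F_2$ define
\[
\Lcal_{(i,e,a,b)}(j,f,c,d)=\big(j,\ f,\ c+p_{ij}b+q_{ij},\ d+\delta_{ij}s_{ef}(a+c)\big).
\]
The points with first coordinate $i$ form the \emph{block} $i$, and those with first coordinates $(i,e)$ form the \emph{sheet} $(i,e)$. We write $\bar e$ for the unique element of $E$ with $s_{e\bar e}=1$.
\end{definition}

\begin{notation}
Let $\alpha_i$ be the permutation which adds 1 to the third coordinate on the block $i$, and let $\beta_{i,e}$ be the one which adds 1 to the fourth coordinate on the sheet $(i,e)$. Both fix all other points. They are commuting involutions.
\end{notation}

\begin{lemma}\label{issolution}
$X(p,q)$ is a solution, and each sheet is an invariant subset. For points $x=(i,e,a,b)$ and $x'=(i,e,a',b')$ of one sheet,
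\begin{equation}\label{difference}
\Lcal_{x'}\Lcal_x^{-1}=\beta_{i,\bar e}^{\,a+a'}\prod_{j\in I}\alpha_j^{\,p_{ij}(b+b')}.
\end{equation}
\end{lemma}

\begin{proof}
On the block $i$ the map $\Lcal_x$ keeps $c$ and adds $s_{ef}(a+c)$ to $d$. On a block $j\neq i$ it keeps $d$ and adds $p_{ij}b+q_{ij}$ to $c$. So it is a permutation which fixes $x$ and preserves the sheets, and \eqref{difference} holds.

We verify \textbf{csl}. Let $y=(j,f,c,d)$ and $z=(k,g,u,v)$. The third coordinate of $\Lcal_{{}^xy}\Lcal_x(z)$ is
\[
u+(p_{ik}b+q_{ik})+(p_{jk}d+q_{jk})+\delta_{ij}\,p_{jk}\,s_{ef}(a+c).
\]
This is symmetric in $x,y$, since $\delta_{ij}p_{jk}=\delta_{ij}p_{ik}$ and $s_{ef}=s_{fe}$. If $j=k$, then $\Lcal_x$ adds the same amount to $c$ and to $u$. Hence the fourth coordinate is
\[
v+\delta_{ik}s_{eg}(a+u)+\delta_{jk}s_{fg}(c+u),
\]
which is also symmetric. Now apply Fact \ref{cslfact}.
\end{proof}

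\begin{definition}
For $t\geq2$ take $I=\{1,\dots,t\}$, $p_{i,i+1}=1$ for $1\leq i<t$, $q_{t1}=1$, and all other entries of $p$ and $q$ zero. We denote the resulting solution by $C_t$ in type 1 and by $\widetilde C_t$ in type 2. Their orders are $4t$ and $8t$.
\end{definition}

\begin{proposition}\label{chain}
The components of $C_t$ and $\widetilde C_t$ are their sheets, and $\mpl C_t=\mpl\widetilde C_t=2t+1$.
\end{proposition}

\begin{proof}
We treat both types together and put $\alpha_{t+1}=\id$. Then \eqref{difference} reads
\begin{equation}\label{chaindiff}
\Lcal_{x'}\Lcal_x^{-1}=\beta_{i,\bar e}^{\,a+a'}\,\alpha_{i+1}^{\,b+b'}.
\end{equation}
Thus $\Gcal$ contains all the $\beta_{i,e}$ and $\alpha_2,\dots,\alpha_t$. Moreover, any point of the block $t$ acts on the block 1 as $\alpha_1$. Hence $\Gcal$ is transitive on each sheet.

For $k\geq2$ let $M_k$ be generated by the $\alpha_i$ with $2i-1\geq k$ and the $\beta_{i,e}$ with $2i\geq k$. Since the sheets are the orbits, \eqref{chaindiff} gives $H_2=M_2$. It also gives
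\[
\partial(\alpha_i,x)=\beta_{i,\bar e},\qquad \partial(\beta_{i,e},x)=\alpha_{i+1}\qquad\text{for $x$ in the sheet }(i,e),
\]
whenever the first argument lies in $\Gcal$, while $\partial(g,x)=\id$ if $g$ fixes $x$. By Lemma \ref{series}(1), $D(M_k)=M_{k+1}$. So $H_k=M_k$ for all $k\geq2$. As $\beta_{t,0}\in M_{2t}$ and $M_{2t+1}=\{\id\}$, the level is $2t+1$ by Lemma \ref{series}(2).
\end{proof}

\begin{theorem}\label{minimal}
For every $m\geq4$ one has $n_m=2m-2$.
\end{theorem}

\begin{proof}
Theorem \ref{bound} gives $n_m\geq2m-2$. If $m=2t+1$, then $C_t$ has level $m$ and order $4t=2m-2$. If $m=2t$, then $\Ret C_t$ has level $m$. The row $t$ of $p$ is zero, so $\Lcal_{(t,0,a,0)}=\Lcal_{(t,0,a,1)}$ for $a=0,1$. Hence $|\Ret C_t|\leq4t-2=2m-2$.
\end{proof}

This completes the proof of Theorem \ref{main}(1). Adjoining a fixed point which acts as the identity does not change the groups $H_k$, so we also have:

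\begin{corollary}
For $n\geq6$, the largest level of a multipermutation solution of order $n$ is $\lfloor n/2\rfloor+1$.
\end{corollary}

\begin{example}
Write $x_1,\dots,x_4$ and $y_1,\dots,y_4$ for the two blocks of $C_2$, in lexicographic order. Then
\[
\begin{array}{ll}
\Lcal_{x_1}=(x_3x_4), & \Lcal_{x_2}=(x_3x_4)(y_1y_3)(y_2y_4),\\
\Lcal_{x_3}=(x_1x_2), & \Lcal_{x_4}=(x_1x_2)(y_1y_3)(y_2y_4),\\
\Lcal_{y_1}=\Lcal_{y_2}=(y_3y_4)(x_1x_3)(x_2x_4),\quad & \Lcal_{y_3}=\Lcal_{y_4}=(y_1y_2)(x_1x_3)(x_2x_4).
\end{array}
\]
Under successive retractions the orders of the two components are
\[
(4,4),\quad(4,2),\quad(4,1),\quad(2,1),\quad(1,1),
\]
and the fifth retraction is a point. The solution $\Ret C_2$ is the example of order 6 and level 4 in \cite{Ve}. The first new value, $n_6=10$, is attained by $\Ret C_3$.
\end{example}

\section{Solutions with abelian permutation group}

We now determine how large a solution with abelian $\Gcal$ must be in order to reach a given level. We use the brace structure on $\Gcal$, in the following form.

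\begin{fact}\label{brace} \cite{Ru2,CJO2}, see also \cite[Section 2]{BCJO}.
The set $\Gcal$ carries an abelian group operation $+$, with zero element $\id$, such that $\lambda_g(h)=gh-g$ defines an action of $\Gcal$ on $(\Gcal,+)$ by automorphisms, and $\lambda_g(\Lcal_x)=\Lcal_{gx}$ for all $g\in\Gcal$, $x\in X$.
\end{fact}

The passage to a ring in the next lemma is due to Rump \cite{Ru2}.

\begin{lemma}\label{ring}
Suppose $\Gcal$ is abelian and put $g*h=gh-g-h$. Then $(\Gcal,+,*)$ is a commutative associative ring, and for all $g\in\Gcal$, $x\in X$,
\[
\Lcal_{gx}=\Lcal_x+g*\Lcal_x,\qquad \Lcal_x*\Lcal_x=0,\qquad \partial(g,x)=g*\Lcal_x.
\]
The group $H_k$ is generated by the elements $\Lcal_{x_1}*\cdots*\Lcal_{x_k}$.
\end{lemma}

\begin{proof}
The product $g*h=\lambda_g(h)-h$ is additive in $h$ and symmetric, hence biadditive. From $\lambda_{gh}=\lambda_g\lambda_h$ we get $(gh)*u=g*u+h*u+g*(h*u)$. Substituting $gh=g+h+g*h$ gives associativity. The first formula is part of Fact \ref{brace}, and the second is its case $g=\Lcal_x$. Therefore
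\[
(g*\Lcal_x)\,\Lcal_x=g*\Lcal_x+\Lcal_x+g*\Lcal_x*\Lcal_x=\Lcal_{gx},
\]
which is the third formula. The last statement follows by induction from Lemma \ref{series}(1).
\end{proof}

\begin{theorem}\label{abelian}
Let $m\geq2$. A solution of level $m$ with abelian permutation group has at least $m-1$ components of order at least $2^{2^{m-2}-1}$, and a further component of order at least $2$. There is such a solution of order exactly $(m-1)2^{2^{m-2}-1}+2$, whose permutation group is an elementary abelian $2$-group.
\end{theorem}

\begin{proof}
Let $X$ have level $m$ and abelian $\Gcal$. Since $H_{m-1}\neq\{\id\}$, there are points $x_1,\dots,x_{m-1}$ such that, with $\ell_i=\Lcal_{x_i}$,
\[
w=\ell_1*\cdots*\ell_{m-1}\neq0.
\]
Let $X_i$ be the component of $x_i$. If $x_j=gx_i$ with $j\neq i$, then $\ell_i*\ell_j=\ell_i*\ell_i+g*\ell_i*\ell_i=0$, and so $w=0$. Hence $X_1,\dots,X_{m-1}$ are distinct.

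For nonempty $S\subseteq\{1,\dots,m-1\}$ let $\ell_S$ be the $*$-product of the $\ell_j$, $j\in S$. We claim that there is no relation $\sum_S\varepsilon_S\ell_S=0$ with $\varepsilon_S\in\{0,1,-1\}$ not all zero. Indeed, choose $S$ minimal under inclusion with $\varepsilon_S\neq0$, and multiply by all the $\ell_j$ with $j\notin S$. Every other term acquires a factor $\ell_j*\ell_j$, and we are left with $\pm w=0$, a contradiction.

The additive subgroup $\Gcal*\ell_i=\{g*\ell_i\mid g\in\Gcal\}$ contains the $2^{m-2}-1$ elements $\ell_S$ with $S\supsetneq\{i\}$. By the claim their subset sums are distinct. The map $x\mapsto\Lcal_x$ sends $X_i$ onto $\ell_i+\Gcal*\ell_i$, so $|X_i|\geq2^{2^{m-2}-1}$.

For $x\in X_i$ the permutation $\Lcal_x$ fixes $x$ and commutes with $\Gcal$, so it fixes $X_i$ pointwise. Now $w=\ell_1$ if $m=2$, and otherwise $w=g*\ell_i=\Lcal_{gx_i}\Lcal_{x_i}^{-1}$, where $g$ is the $*$-product of the remaining $\ell_j$. Thus $w$ fixes every $X_i$ pointwise. As $w\neq\id$, it moves a point of some further component, which has order at least 2.

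For the example we use a ring in which squares vanish, an idea taken from the examples of arbitrary level in \cite{CJO2}. Let $J$ be the maximal ideal of
\[
\F_2[t_1,\dots,t_{m-1}]/(t_1^2,\dots,t_{m-1}^2).
\]
Every element of $J$ has square zero, so $U=1+J$ is an elementary abelian 2-group. Choose a homomorphism $\chi:U\to\Sym(\{z_0,z_1\})$ which is nontrivial on $1+t_1\cdots t_{m-1}$, and put
\[
X=t_1U\cup\cdots\cup t_{m-1}U\cup\{z_0,z_1\}.
\]
The sets $t_iU=t_i+t_iJ$ are disjoint and $\dim t_iJ=2^{m-2}-1$, so $X$ has the stated order. The group $U$ acts on each $t_iU$ by multiplication and on $\{z_0,z_1\}$ through $\chi$. Define $\rho:X\to J$ by $\rho(x)=x$ on the $t_iU$ and $\rho(z_0)=\rho(z_1)=0$, so that $\rho(ux)=u\rho(x)$ for $u\in U$. Let $\Lcal_x$ be the action of $1+\rho(x)$. Then $\Lcal_x(x)=x$, and $\Lcal_{{}^xy}\Lcal_x$ is the action of
\[
\big(1+(1+\rho(x))\rho(y)\big)\big(1+\rho(x)\big)=1+\rho(x)+\rho(y).
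\]
This is symmetric in $x,y$, so $X$ is a solution, and $\Gcal$ is a quotient of a subgroup of $U$. If $g\in\Gcal$ is the action of $1+v$, then $\partial(g,x)$ is the action of
\[
\big(1+\rho(x)+v\rho(x)\big)\big(1+\rho(x)\big)=1+v\rho(x).
\]
Hence $H_k$ is generated by the actions of the elements $1+\rho(x_1)\cdots\rho(x_k)$. Since $J^m=0$ and $1+t_1\cdots t_{m-1}$ moves $z_0$, the level is exactly $m$.
\end{proof}

This proves Theorem \ref{main}(2). For $m=2,3,4,5$ the least orders are $3$, $6$, $26$, $514$. The next statement replaces the implication from abelian $\Gcal$ to level 2 in \cite[Theorem 5.24]{GM}.

\begin{corollary}
If $\Gcal$ is abelian and nontrivial, then $2\leq\mpl X<2+\log_2\log_2|X|$.
\end{corollary}

\begin{proof}
By \cite{CJO1} the level $m$ is finite, and $m\geq2$ since $\Gcal\neq\{\id\}$. Theorem \ref{abelian} gives $|X|>2^{2^{m-2}}$.
\end{proof}

\section{Strong twisted unions of solutions}

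We begin with unions of trivial solutions. An invariant subset $Y$ is called \emph{trivial} if ${}^xy=y$ for all $x,y\in Y$.

\begin{lemma}\label{trivialpiece}
Let $Y$ be a trivial invariant subset of $X$ and $A=\langle\Lcal_x\mid x\in Y\rangle$. For all $g\in A$ and $y\in X$,
\begin{enumerate}
\item $\partial(g,y)$ fixes $Y$ pointwise;
\item $\Lcal_{gy}\,g=g'\Lcal_y$ for some $g'\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in Y$. Then ${}^yx\in Y$, so \textbf{csl} gives (2) for $g=\Lcal_x$. Both $\Lcal_x$ and $\Lcal_{{}^yx}$ fix $Y$ pointwise, so \textbf{csl} also shows that $\Lcal_{{}^xy}$ and $\Lcal_y$ agree on $Y$. This is (1) for $g=\Lcal_x$. Part (1) passes to products by \eqref{cocycle}. So does part (2), since $\Lcal_{ghy}\,gh=g'\Lcal_{hy}\,h=g'h'\Lcal_y$.
\end{proof}

By part (1), every partition of $X$ into trivial invariant subsets satisfies \textbf{stu}. A cover by trivial invariant subsets becomes a partition on taking set differences. So Theorem \ref{main}(3) is a consequence of the following statement.

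\begin{theorem}\label{trivialunions}
Consider solutions $X$ which are unions of $k$ trivial invariant subsets.
\begin{enumerate}
\item If $k=2$ then $\mpl X\leq2$, and if $k=3$ then $\mpl X\leq4$. Both bounds are attained.
\item For $k=4$ every level $m\geq1$ occurs, and there is an irretractable example of order $16$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may take the subsets $Y_1,\dots,Y_k$ to be disjoint. Put $A_i=\langle\Lcal_x\mid x\in Y_i\rangle$. The group $A_i$ fixes $Y_i$ pointwise, and $\partial(g,x)\in A_i$ whenever $x\in Y_i$. Together with Lemma \ref{trivialpiece}(1) this gives
\begin{equation}\label{support}
g\in A_j,\ x\in Y_i\ \Longrightarrow\ \partial(g,x)\in A_i\ \text{ fixes $Y_i\cup Y_j$ pointwise.}
\end{equation}
By Lemma \ref{series}(1), $H_2$ is generated by the elements $u=\partial(g,x)$ with $g\in A_j$, $x\in Y_i$ and $i\neq j$. If $k=2$, they are all the identity, so $\mpl X\leq2$.

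Let $k=3$, take such a generator $u$, and let $l$ be the third index. Then $u\in A_i$ moves only points of $Y_l$. So $H_3$ is generated by the elements $v=\partial(u,z)$ with $z\in Y_l$. By \eqref{support}, $v\in A_l$ moves only points of $Y_j$. So $H_4$ is generated by the elements $\partial(v,y)$ with $y\in Y_j$, and by \eqref{support} again these fix $Y_j\cup Y_l$ pointwise.

It remains to consider their action on $Y_i$. By Lemma \ref{trivialpiece}(2) we have $\Lcal_{uz}\,u=u'\Lcal_z$ for some $u'\in A_i$. Since $u$ is the identity on $Y_j$, the permutation $v=\Lcal_{uz}\Lcal_z^{-1}$ agrees with $u'$ on $Y_j$. Hence $\partial(v,y)=\partial(u',y)$, and this fixes $Y_i$ pointwise by \eqref{support}. Thus $H_4=\{\id\}$ and $\mpl X\leq4$.

We turn to the examples. The solution on $\{1,2,3\}$ with $\Lcal_1=\Lcal_2=\id$, $\Lcal_3=(12)$ has level 2 and two trivial components. In type 2 every sheet of $X(p,q)$ is trivial, since $s_{ee}=0$. Also, the image of a trivial invariant subset in the retraction is trivial and invariant. Consider $\Ret\widetilde C_2$, which has level 4. If $x,y$ lie in the block 2 of $\widetilde C_2$, then ${}^xy$ and $y$ differ at most in the fourth coordinate, so $[{}^xy]=[y]$. Hence $\Ret\widetilde C_2$ is the union of three trivial invariant subsets, namely the images of the block 2 and of the two sheets of the block 1. This proves (1).

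For even $t$, distinct blocks of $\widetilde C_t$ with indices of the same parity act trivially on each other. Grouping the sheets $(i,e)$ according to $e$ and the parity of $i$, we write $\widetilde C_t$ as a union of four trivial invariant subsets. Its level is $2t+1$, and its iterated retractions give all smaller levels.

Finally take type 2 with $I=\{1,2\}$, $p_{12}=p_{21}=1$ and $q=0$. This solution is the union of four trivial sheets. For $x=(i,e,a,b)$, the points whose fourth coordinate is changed by $\Lcal_x$ are exactly $(i,\bar e,a+1,0)$ and $(i,\bar e,a+1,1)$. They determine $i,e,a$, and the action on the other block determines $b$. So the solution is irretractable.
\end{proof}

\begin{remark}
For even $t$, let $Y$ and $Y'$ be the unions of the odd and of the even blocks of $C_t$. Within either of these solutions the third coordinate is never changed and determines the action, so both have level 2. A point of one changes only third coordinates in the other, and these do not affect the action back on the first. So $C_t=Y\natural Y'$. It is known from \cite{Ve,BCJO} that the bound for $\mpl(Y\natural Y')$ in \cite[Theorem 4.16]{GM} fails. We see that no bound in terms of $\mpl Y$ and $\mpl Y'$ is possible even when the union is a multipermutation solution.
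\end{remark}

We now show that the splitting found at levels 2 and 3 does not persist. The first step is a solution in which one pair of components violates \textbf{stu}.

\begin{lemma}\label{seed}
There is a solution $W$ of level at most $4$, with three components $O_0$, $O_1$, $\{z\}$, and points $x,x'\in O_0$, $y\in O_1$ such that $\Lcal_{{}^xy}(x')\neq\Lcal_y(x')$.
\end{lemma}

\begin{proof}
Let $W_0=X(p,q)$ be of type 2, with $I=\{1,2\}$, $p=0$ and $q_{12}=q_{21}=1$. Each block acts on the other block $j$ as $\alpha_j$, and $\Gcal(W_0)$ contains the $\beta_{i,e}$ by \eqref{difference}. So the components of $W_0$ are its sheets. The map $\tau(i,e,a,b)=(3-i,e,a,b)$ is an automorphism of $W_0$.

Put $W=W_0\cup\{z\}$, let all the permutations fix $z$, and set $\Lcal_z=\tau$. Condition \textbf{csl} for a pair $z,w$ reads $\Lcal_{\tau w}\tau=\tau\Lcal_w$, which holds. So $W$ is a solution. Its components are $\{z\}$ and the sets $O_e$, $e=0,1$, of points of $W_0$ with second coordinate $e$.

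As $z$ is fixed, $H_2(W)\subseteq\Gcal(W_0)$. This group preserves the sheets, so by \eqref{difference} the group $H_3(W)$ lies in the group generated by the $\beta_{i,e}$. Since $p=0$, \eqref{difference} then gives $H_4(W)=\{\id\}$.

Take $x=(2,0,0,0)$, $x'=(1,0,0,0)$ and $y=(1,1,0,0)$. Then ${}^xy=(1,1,1,0)$, so $\Lcal_{{}^xy}(x')=(1,0,0,1)$, whereas $\Lcal_y(x')=x'$.
\end{proof}

The solution $W$ still splits as $W_0\natural\{z\}$. To exclude all splittings we combine several copies of it, using the following standard observation. A subset $Y$ is called \emph{closed} if ${}^xy\in Y$ for all $x,y\in Y$. By finiteness a nonempty closed subset is a solution.

\begin{lemma}\label{generation}
A closed subset $Y$ which meets every component of a multipermutation solution $X$ is equal to $X$.
\end{lemma}

\begin{proof}
We use induction on the level, the case of level 0 being clear. The image of $Y$ in $\Ret X$ is closed and meets every component, so it is all of $\Ret X$. Thus every $\Lcal_x$ equals some $\Lcal_y$ with $y\in Y$. Hence $Y$ is invariant, and $Y=X$.
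\end{proof}

\begin{theorem}\label{nosplit}
For every $m\geq4$ there is a solution $Z$ of level $m$ which has no presentation $Z=Y_1\natural\cdots\natural Y_h$ with $h\geq2$.
\end{theorem}

\begin{proof}
Let $V$ be a solution of level $m$. Choose a list $v_1,\dots,v_s$ of its points, with $s\geq3$ and repetitions allowed, which meets every component. Let $T$ be the trivial solution on $\{1,\dots,s\}$, and let $W_2,\dots,W_s$ be copies of the solution $W$ of Lemma \ref{seed}. The set
\[
P=T\times V\times W_2\times\cdots\times W_s
\]
is a solution under the coordinatewise action. For $1\leq k\leq s$ define $u_k\in P$ as follows. Its coordinates in $T$ and $V$ are $k$ and $v_k$. Its coordinate in $W_l$ is a point of $O_0$ if $k=1$, a point of $O_1$ if $k=l$, and $z$ otherwise.

Let $Z$ be the smallest closed subset containing $u_1,\dots,u_s$, and let $Z_k$ be the component of $u_k$ in the solution $Z$. The union of the $Z_k$ is closed, so it equals $Z$. The $Z_k$ are distinct because of the coordinate in $T$. Hence they are precisely the components of $Z$.

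The image of $Z$ in each factor of $P$ is closed and meets every component; for $W_l$ this uses $s\geq3$. By Lemma \ref{generation} all the projections of $Z$ are surjective. An element of $\Gcal(Z)$ which acts trivially on every factor is the identity. So by Lemma \ref{series}(3), $H_k(Z)$ is trivial \emph{iff} $H_k$ is trivial for every factor. As $T$ and $W$ have level at most $4\leq m$, we obtain $\mpl Z=m$.

Suppose $Z=Y_1\natural\cdots\natural Y_h$ with $h\geq2$. Each $Y_i$ is a union of components, so for some $l\geq2$ the components $Z_1$ and $Z_l$ lie in different pieces. Then $\Lcal_{{}^xy}(x')=\Lcal_y(x')$ for all $x,x'\in Z_1$ and $y\in Z_l$. The projection to $W_l$ maps $Z_1$ onto $O_0$ and $Z_l$ onto $O_1$, by Lemma \ref{series}(3). So the same equality holds for all $x,x'\in O_0$ and $y\in O_1$, contrary to Lemma \ref{seed}.
\end{proof}

This completes the proof of Theorem \ref{main}. The case $h=2$ also rules out iterated unions with any arrangement of brackets. Combining Theorem \ref{nosplit} with \cite[Theorem 5.24, Proposition 5.27]{GM}, we conclude that the conjecture of \cite[Remark 4.13]{GM} holds at a level $m\geq2$ \emph{iff} $m\leq3$.

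\end{document}
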